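\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\def\d{\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\at}{\tilde{a}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\hT}{\tilde{h}}

\begin{document}

\title{Tensor perturbations in Palatini theories with arbitrary dependence on the Riemann tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cosmological tensor perturbations in Palatini theories whose Lagrangian is an arbitrary parity-even function of the metric and the full Riemann tensor, with unrestricted torsion and non-metricity. For a perfect fluid the background connection can be obtained algebraically, and it equals the Levi-Civita connection of an auxiliary metric up to a rescaling of the frame and a projective term. We use this to reduce the tensor sector of all these theories to one explicit Lagrangian. Theories built from the Ricci, co-Ricci and homothetic tensors have a single mode per polarisation. It obeys an Einstein-like equation if and only if one function $\ell$ of the energy density and pressure vanishes, and otherwise its dispersion relation is $\omega^2=k^2/(1+\ell k^2)$. For a general Lagrangian we determine the number of tensor modes, which lies between one and four, under a non-degeneracy condition that holds when the higher-curvature terms are weak. In that regime every additional spin-2 mode has odd parity and is either a ghost or a tachyon.
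\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) accounts for the gravitational experiments performed so far \cite{Will}, including the propagation of gravitational waves between galaxies \cite{GW}. It nevertheless predicts singularities, and it describes the history of the universe only with the help of components whose nature is unknown. Both facts have motivated the study of Lagrangians that are non-linear in the curvature. Such a Lagrangian defines different theories depending on whether the connection is tied to the metric or is varied independently. The second option is the Palatini, or metric-affine, formulation \cite{Hehl,Olmo}.

The best understood Palatini theories are those in which the curvature enters through the Ricci tensor. Generalising a result for Born-Infeld gravity \cite{EBF}, Beltr\'an Jim\'enez, Heisenberg and Olmo \cite{BHO} showed that, for vanishing torsion, their cosmological tensor perturbations have two properties. The perturbation of an auxiliary metric obeys the same equation as in GR, and it coincides with the perturbation of the space-time metric when there is no anisotropic stress. It was later established that torsion is irrelevant if only the symmetric part of the Ricci tensor appears \cite{Afonso1}, that these theories can be mapped into GR \cite{Afonso2}, and that the antisymmetric part generically brings in ghosts \cite{BD}.

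The extension to the co-Ricci and homothetic tensors, and to the full Riemann tensor, was left open in \cite{BHO}, because the connection can then no longer be found by the same algebraic method. Several parts of this problem have since been addressed. The particle spectra of quadratic Lagrangians have been computed in flat space \cite{PS,BM}, following the classic analysis of the metric-compatible case \cite{SvN}. Annala and R\"as\"anen \cite{AR} examined the stability of theories built from the three traces of the curvature, and included cosmological backgrounds when the Ricci tensor appears only through its trace. Aoki et al.\ \cite{Aoki} decomposed general metric-affine perturbations into helicities and analysed the helicity-3 sector of quadratic theories. Gravitational waves have also been studied for particular couplings, such as the Chern-Simons \cite{CS} and Gauss-Bonnet \cite{HR} terms. To our knowledge, the tensor sector of a general Lagrangian has not been obtained.

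In this work we obtain it for an arbitrary parity-even function of the metric and the Riemann tensor. The starting point is that, on a homogeneous and isotropic background, the part of the action linear in the curvature perturbation is always an Einstein-Hilbert action in suitable variables. This leads to the reduced Lagrangian (\ref{master}), which involves no expansion in couplings or gradients. For theories built from the three traces we derive from it necessary and sufficient conditions for each of the two properties found in \cite{BHO}, and the equation that replaces the Einstein-like one when they fail. For the full Riemann tensor we count the tensor modes and show that, when the higher-curvature terms are weak, all additional modes of spin 2 are unstable.

\section{Generalities}

We consider the action
\begin{equation}
\mathcal S=\int\d^4x\sqrt{-g}\,F\big(g_{\mu\nu},R^\alpha{}_{\beta\mu\nu}(\Gamma)\big)+\mathcal S_m ,
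\label{action}
\end{equation}
where $\Gamma$ is an unconstrained affine connection and the matter action $\mathcal S_m$ does not depend on $\Gamma$. The signature is $(-+++)$ and $8\pi G=1$. It is convenient to use an orthonormal frame $e^a$ of $g_{\mu\nu}$, with $a=0,i$. The connection is then an arbitrary $4\times4$ matrix of one-forms $\Gamma^a{}_b$, with curvature
\begin{equation}
\d\Gamma^a{}_b+\Gamma^a{}_c\wedge\Gamma^c{}_b=\tfrac12R^a{}_{bcd}\,e^c\wedge e^d ,
\end{equation}
and $F$ is a function of the 96 components $R^a{}_{bcd}$ alone. We take it to be smooth and invariant under the full Lorentz group, reflections included.

The three traces of the curvature are the Ricci tensor $R_{bd}=R^a{}_{bad}$, the co-Ricci tensor $\check R^a{}_c=\eta^{bd}R^a{}_{bcd}$ and the homothetic tensor $R^a{}_{acd}$. Following \cite{AR}, we say that a theory is of Ricci type if it depends on the curvature only through them. The theories of \cite{BHO} depend only on $R_{bd}$. In order to recover GR we assume that $F=\frac12R+\Od({\rm Riemann}^2)$, with $R=\eta^{bd}R_{bd}$. A cosmological constant can be included in $\mathcal S_m$.

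\section{Field equations}

Let us define $P_a{}^{bcd}=\partial F/\partial R^a{}_{bcd}$ and the density $\mathcal P_a{}^{b\mu\nu}=\sqrt{-g}\,P_a{}^{bcd}e_c^\mu e_d^\nu$. Varying the frame and the connection gives
\begin{align}
2P_a{}^{bcd}R^a{}_{bed}-F\delta^c_e&=T^c{}_e ,\label{frameeq}\\
\partial_\mu\mathcal P_a{}^{b\mu\nu}-\Gamma^c{}_{a\mu}\mathcal P_c{}^{b\mu\nu}+\Gamma^b{}_{c\mu}\mathcal P_a{}^{c\mu\nu}&=0 .\label{conneq}
\end{align}
The first equation is algebraic in the curvature, but in general it has too few components to determine $\mathcal P$ in terms of the matter. This is the obstruction pointed out in \cite{BHO}.

There is, however, a freedom that we can exploit. Although $F$ is only Lorentz invariant, Eq.~(\ref{conneq}) is covariant under any local $GL(4)$ transformation $\Lambda$ of the indices $a$ and $b$, with
\begin{equation}
\tilde\Gamma=\Lambda\Gamma\Lambda^{-1}+\Lambda\,\d\Lambda^{-1}.
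\label{Lambda}
\end{equation}
If some $\Lambda$ brings $\mathcal P$ to the form that it has in GR, for some frame $\tilde e^a$, then $\tilde\Gamma$ satisfies the connection equation of GR for that frame. We will now see that this is what happens in cosmology.

\section{Perfect fluid solutions}

Consider a perfect fluid with energy density $\rho$ and pressure $p$, and the spatially flat FLRW frame $e^0=n(t)\d t$, $e^i=a(t)\d x^i$. We require the connection to be invariant under spatial translations, rotations and reflections. The curvature then has three independent components,
\begin{equation}
R^0{}_{i0j}=r_1\delta_{ij},\qquad R^i{}_{00j}=r_2\delta_{ij},\qquad R^i{}_{jkl}=r_3(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\end{equation}
The background value $\bar P$ of $P$ has the same symmetry. Its contraction with an arbitrary curvature tensor is therefore
\begin{equation}
\bar P_a{}^{bcd}R^a{}_{bcd}=\tfrac12\big(f_1R^0{}_{i0i}+f_2R^i{}_{00i}+f_3R^i{}_{jij}\big),\qquad
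f_{1,2}=\frac23\frac{\partial F}{\partial r_{1,2}},\quad f_3=\frac13\frac{\partial F}{\partial r_3}.
\label{PR}
\end{equation}
In GR $f_1=f_2=f_3=1$. We assume throughout that the three functions are positive, as they are at low curvature. Let us define
\begin{equation}
f=\sqrt{f_1f_2},\qquad c=\frac{f_3}{f},\qquad u=\sqrt{\frac{f_1}{f_2}},\qquad
\tilde e^0=c\sqrt f\,e^0,\qquad \tilde e^i=\sqrt f\,e^i,\qquad \Lambda={\rm diag}(u,1,1,1).
\label{aux}
\end{equation}
The frame $\tilde e^a$ defines an auxiliary metric $\gt_{\mu\nu}$, with $\sqrt{-\gt}=ff_3\sqrt{-g}$. Its scale factor is $\at=\sqrt f\,a$, its conformal time is given by $\d\eta=c\,n\,\d t/a$, and $c$ is its speed of light in units of that of $g_{\mu\nu}$. A prime will denote $\d/\d\eta$, and $\Hc=\at'/\at$.

Let $\tilde R^a{}_{bcd}$ be the curvature of $\tilde\Gamma$ in the frame $\tilde e^a$, and write $\Rc^a{}_{bcd}=\at^2\tilde R^a{}_{bcd}$. Since the curvature two-form transforms by conjugation with $\Lambda$, we have
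\begin{align}
a^2R^0{}_{i0j}&=\frac{f_3}{f_1}\Rc^0{}_{i0j},& a^2R^i{}_{00j}&=\frac{f_3}{f_2}\Rc^i{}_{00j},& a^2R^i{}_{jkl}&=\Rc^i{}_{jkl},\nonumber\\
a^2R^0{}_{ijk}&=u^{-1}\Rc^0{}_{ijk},& a^2R^i{}_{0jk}&=u\,\Rc^i{}_{0jk},& a^2R^i{}_{j0k}&=c\,\Rc^i{}_{j0k}.
\label{dictionary}
\end{align}
Inserting the first line in (\ref{PR}) gives
\begin{equation}
\sqrt{-g}\,\bar P_a{}^{bcd}R^a{}_{bcd}=\tfrac12\sqrt{-\gt}\,\tilde R .
\label{key}
\end{equation}
With the $f_i(t)$ held at their background values, this is an identity for \emph{arbitrary} $e^a$ and $\Gamma^a{}_b$, symmetric or not.

In particular, the background connection extremises the Einstein-Hilbert action of $\tilde e^a$. Its symmetric form is $\tilde\Gamma^0{}_i=X\d x^i$, $\tilde\Gamma^i{}_0=Y\d x^i$, $\tilde\Gamma^0{}_0=(\gamma+\gamma_0)\d\eta$ and $\tilde\Gamma^i{}_j=\gamma_0\delta^i_j\d\eta$. The projective term $\gamma_0\delta^a_b\d\eta$ is closed and commutes with all matrices, so it drops out of the curvature and we omit it. The right-hand side of (\ref{key}) becomes $\frac32\at^2[X'+Y'+\gamma(X-Y)+2XY]$, whose variation gives $X=Y=\Hc$ and $\gamma=0$. This is the Levi-Civita connection of $\gt_{\mu\nu}$. From (\ref{dictionary}) we then find
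\begin{equation}
f_1r_1=f_2r_2=\frac{f_3\Hc'}{a^2},\qquad r_3=\frac{\Hc^2}{a^2}.
\label{friedmann}
\end{equation}
Combining the first equality with (\ref{frameeq}) we obtain three algebraic equations,
\begin{equation}
f_1r_1=f_2r_2,\qquad \rho=F-3f_1r_1,\qquad p=-F+f_1r_1+2f_3r_3 .
\label{algebraic}
\end{equation}
At linear order in the curvature they read $r_1=r_2$, $\rho=3r_3$ and $p=-2r_1-r_3$. By the implicit function theorem they have a unique solution $r_i(\rho,p)$ near zero curvature, which can be continued as long as their Jacobian does not vanish.

The last relation in (\ref{friedmann}) is then the Friedmann equation, and no further condition arises. Indeed, (\ref{algebraic}) implies $\d\rho=3f_3\d r_3-3f_1r_1\d\ln f$. The continuity equation $\d\rho=-3(\rho+p)\d\ln a$ turns this into $f_3\,\d(a^2r_3)=2a^2f_1r_1\,\d\ln\at$, which is the relation for $\Hc'$ in (\ref{friedmann}) wherever $\Hc\neq0$.

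We conclude that, \emph{for every $F$ and on the branch connected with GR, the background curvature is determined algebraically by $\rho$ and $p$, and the connection is the Levi-Civita connection of $\gt_{\mu\nu}$ up to the transformation $\Lambda$ and a projective term}.\footnote{As a check, eliminating the connection from (\ref{key}) leaves $-3\at'^2\d\eta$, up to a total derivative. For $n=a$, $f_3=1$ and $f_{1,2}=1\pm S_2/2$ this is the background action in Eq.~(2.44) of \cite{AR}. The kinetic term for $S_2$ found there thus combines with that of the scale factor into a single square.} For the theories of \cite{BHO} one has $f_1=f_3$, so that $f_2$ and $f_3$ are the functions $W_0$ and $W_1$ of that work, normalised to one in GR. Algebraic solutions of this kind were also found by Minkevich for quadratic Lagrangians with torsion \cite{Mink}, and by Minkevich and Garkun for quadratic metric-affine Lagrangians with restricted couplings \cite{MG}.

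\section{Tensor perturbations}

By symmetry, the helicity-2 perturbations decouple from all others at linear order. For the frame we take $e^i=a\,(\exp\varphi)_{ij}\d x^j$, so that the usual metric perturbation is $h_{ij}=2\varphi_{ij}$ and $\sqrt{-g}$ is unperturbed. The connection has six helicity-2 components \cite{Aoki}. There is one in each of $\Gamma^0{}_{ij}$, $\Gamma^i{}_{0j}$ and $\Gamma^i{}_{j0}$, and there are three in $\Gamma^i{}_{jk}$, which contains two representations of spin 2 and one of spin 3. We write them as
\begin{align}
\delta\tilde\Gamma^0{}_i&=(K+S)_{ij}\d x^j,\qquad \delta\tilde\Gamma^i{}_0=(K-S)_{ij}\d x^j,\nonumber\\
\delta\tilde\Gamma^i{}_j&=U_{ij}\d\eta+\big[\partial_i(Z-W)_{jk}+\partial_j(Z+W)_{ik}+\partial_kV_{ij}\big]\d x^k ,
\label{ansatz}
\end{align}
where all tensors are symmetric, transverse and traceless. The two polarisations obey the same equations, so we fix one of them and a wavenumber $k$, and drop the indices. It is useful to set
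\begin{equation}
\kappa=k/\sqrt3,\qquad w=kW,\qquad \zeta=\kappa(Z-V),\qquad \chi=\kappa(2Z+V).
\end{equation}
The amplitudes $w$ and $\zeta$ belong to the two parity-odd representations of spin 2, and $\chi$ to that of spin 3. As in \cite{BHO}, the anisotropic stress $\Pi_{ij}$ is treated as an external source. Its coupling $\frac12\sqrt{-g}\,\Pi_{ij}h_{ij}$ contributes $\at^2\sigma\varphi$ to the Lagrangian in conformal time, with $\sigma=a^2\Pi/f_3$.

We now expand $F$ around the background curvature $\bar R$. Using (\ref{key}),
\begin{equation}
\sqrt{-g}\,F=\tfrac12\sqrt{-\gt}\,\tilde R+\sqrt{-g}\,(\bar F-\bar P\cdot\bar R)+\tfrac12\sqrt{-g}\,F''(\delta R,\delta R)+\dots,
\label{expansion}
\end{equation}
where $F''$ is the Hessian of $F$. The second term does not depend on the tensor perturbations. Up to a total derivative, the first is $\frac12\sqrt{-\gt}\,[R(\gt)+L^a{}_{ca}L^{cb}{}_b-L_{acb}L^{cba}]$, where $L$ is the difference between $\tilde\Gamma$ and the Levi-Civita connection of $\tilde e^a$. The perturbation of the latter has $K=\varphi'+\Hc\varphi$ and $W=\varphi$, with the other components zero. The traces of $L$ vanish, and
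\begin{equation}
\at^2L_{acb}L^{cba}=(K-\varphi'-\Hc\varphi)^2-S^2+2US+k^2\big[Z^2+2ZV-(W-\varphi)^2\big].
\end{equation}
Adding the usual contribution $\frac12\at^2(\varphi'^2-k^2\varphi^2)$ of $R(\gt)$, we obtain
\begin{align}
\frac{\Lc_{\rm EH}}{\at^2}&=\tfrac12\big[\varphi'^2-k^2\varphi^2-(K-\varphi'-\Hc\varphi)^2+(w-k\varphi)^2+S^2-2US+\zeta^2-\chi^2\big]\nonumber\\
&\simeq-\varphi(K'+\Hc K+kw)+\tfrac12\big[(\Hc'+\Hc^2)\varphi^2-K^2+w^2+S^2-2US+\zeta^2-\chi^2\big],
\label{LEH}
\end{align}
where $\simeq$ means that total derivatives have been dropped from $\Lc$.

The last term of (\ref{expansion}) only requires the curvature at first order. It is the covariant exterior derivative of (\ref{ansatz}), plus terms in $\varphi$ that come from passing to frame components:
\begin{align}
\delta\Rc^0{}_{i0j}&=(K'+S'-\Hc U-\Hc'\varphi)_{ij},&
\delta\Rc^0{}_{ijk}&=2\partial_{[j}(K-\Hc W+S+\Hc Z-\Hc V)_{k]i},\nonumber\\
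\delta\Rc^i{}_{00j}&=(K'-S'+\Hc U-\Hc'\varphi)_{ij},&
\delta\Rc^i{}_{0jk}&=2\partial_{[j}(K-\Hc W-S-\Hc Z+\Hc V)_{k]i},
\label{dR1}
\end{align}
\begin{align}
\delta\Rc^i{}_{j0k}&=\partial_i(Z-W)'_{jk}+\partial_j(Z+W)'_{ik}+\partial_k(V'-U)_{ij},\nonumber\\
\delta\Rc^i{}_{jkl}&=2\partial_i\partial_{[k}(Z-W)_{l]j}+2\partial_j\partial_{[k}(Z+W)_{l]i}+2\Hc\delta_{i[k}(K+S-\Hc\varphi)_{l]j}-2\Hc\delta_{j[k}(K-S-\Hc\varphi)_{l]i},
\label{dR2}
\end{align}
and $\delta\Rc^0{}_{0cd}=0$. Under $O(3)$ these contain four representations of spin and parity $2^+$, four of type $2^-$, one $3^+$ and one $3^-$. The $2^+$ parts are
\begin{equation}
\delta\Rc^0{}_{i0j}=x_1-x_3+x_2-x_4,\quad \delta\Rc^i{}_{00j}=x_1-x_3-x_2+x_4,\quad
\delta\Rc^k{}_{ikj}=x_3+x_4,\quad \delta\Rc^i{}_{kjk}=x_3-x_4,
\label{evenparts}
\end{equation}
where we have defined the amplitudes
\begin{align}
x_1&=K'+\Hc K+kw-(\Hc'+\Hc^2)\varphi,& x_3&=\Hc K+kw-\Hc^2\varphi,\nonumber\\
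x_2&=S'+3\Hc S-\Hc U-\kappa(\zeta+\chi),& x_4&=3\Hc S-\kappa(\zeta+\chi).
\end{align}
The $2^-$ parts are the mixed-symmetry pieces of $\delta\Rc^i{}_{j0k}$, together with $\delta\Rc^0{}_{ijk}$ and $\delta\Rc^i{}_{0jk}$. Each is built from an expression $\partial_{[j}T_{k]i}$ and has amplitude proportional to $kT$. We group them into an electric and a magnetic pair,
\begin{equation}
E=(w',\ \zeta'+\kappa U),\qquad M=(\Hc w-kK,\ \Hc\zeta+\kappa S).
\end{equation}
The $3^-$ part is the totally symmetric piece of $\delta\Rc^i{}_{j0k}$, with amplitude $E_3=\chi'-\kappa U$. The $3^+$ part is the totally symmetric piece of $\epsilon_{klm}\delta\Rc^i{}_{jkl}$, with amplitude $x_5=k^2Z=\kappa(\zeta+\chi)$.

The Hessian is $O(3)$ invariant, so by Schur's lemma it only pairs representations of equal spin and parity, with coefficients that do not depend on $k$. Since $\sqrt{-g}\,\d t=\at^2(a^2/f_3)\d\eta$, the full quadratic Lagrangian is $\Lc=\Lc_{\rm EH}+\at^2\sigma\varphi+\frac12\at^2\mathcal Q$, with
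\begin{equation}
\mathcal Q\equiv\frac{a^2}{f_3}F''(\delta R,\delta R)=x\cdot\hat Cx+E\cdot\hat AE+2E\cdot\hat BM+M\cdot\hat DM+\alpha E_3^2+\alpha_+x_5^2
\label{hessian}
\end{equation}
and $x=(x_1,\dots,x_4)$. The matrices $\hat C$, $\hat A$ and $\hat D$ are symmetric, while $\hat B$ need not be. For a given $F$ all the coefficients follow from (\ref{dictionary}) and (\ref{algebraic}).

The term $x\cdot\hat Cx$ contains $K'$ and $S'$, but it can be freed of both by a change of variables. As is usual in non-linear theories of gravity \cite{MFF}, we introduce auxiliary fields. We write $\frac12x\cdot\hat Cx$ as the stationary value of $\theta\cdot x-\frac12s\cdot\hat Cs$ with respect to a four-component field $s$, where $\theta\equiv\hat Cs$. We then make the invertible substitution
\begin{equation}
\varphi=\psi+\theta_1,\qquad S\to S-\Hc\theta_2,\qquad U\to U-\theta_2',\qquad \zeta\to\zeta+\kappa\theta_2,\qquad \chi\to\chi-\kappa\theta_2 .
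\label{shift}
\end{equation}
The shifts by $\theta_2$ are an infinitesimal $GL(4)$ transformation of the connection. The quantities $E$, $M$, $E_3$ and $x_5$ are unchanged, whereas
\begin{equation}
x\to x-\hat\Sigma\,(\theta_1,\theta_2,0,0)^T,\qquad
\frac{\Lc_{\rm EH}}{\at^2}\to\frac{\Lc_{\rm EH}}{\at^2}-\theta_1x_1-\theta_2x_2+\tfrac12\Sigma_{11}\theta_1^2+\tfrac12\Sigma_{22}\theta_2^2 .
\end{equation}
Here the right-hand sides are evaluated with $\psi$ in place of $\varphi$, total derivatives are dropped, and
\begin{equation}
\hat\Sigma=\begin{pmatrix}\Hc'+\Hc^2&0&\Hc^2&0\\0&\Hc'+3\Hc^2&0&3\Hc^2\\ \Hc^2&0&0&0\\0&3\Hc^2&0&0\end{pmatrix}.
\end{equation}
The amplitudes $x_1$ and $x_2$ cancel in the sum. The terms that still contain $s$ are
\begin{equation}
\theta\cdot j-\tfrac12\theta\cdot\hat\Sigma\theta-\tfrac12s\cdot\hat Cs,\qquad j\equiv(\sigma,0,x_3,x_4).
\end{equation}
We assume from now on that $\det(1+\hat C\hat\Sigma)\neq0$, which is true at low curvature. The equation for $s$ then gives
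\begin{equation}
\theta=\hat Gj,\qquad \hat G\equiv(1+\hat C\hat\Sigma)^{-1}\hat C ,
\label{G}
\end{equation}
where $\hat G$ is symmetric and independent of $k$. In terms of $y=K-\Hc\psi$ we finally obtain
\begin{align}
\frac{\Lc}{\at^2}={}&y\psi'-\tfrac12y^2-\tfrac12k^2\psi^2+\sigma\psi+\tfrac12(w-k\psi)^2+\tfrac12S^2-US+\tfrac12\zeta^2-\tfrac12\chi^2\nonumber\\
&+\tfrac12j\cdot\hat Gj+\tfrac12E\cdot\hat AE+E\cdot\hat BM+\tfrac12M\cdot\hat DM+\tfrac12\alpha E_3^2+\tfrac12\alpha_+x_5^2 ,
\label{master}
\end{align}
with $x_3=\Hc y+kw$. This Lagrangian describes the tensor perturbations of every theory in the class (\ref{action}).\footnote{The derivation only uses the fact that the $f_i$ and the Hessian are functions of time. It therefore also applies if $F$ depends on homogeneous scalar fields and their gradients, in which case Eqs.~(\ref{algebraic}) are modified.} We will refer to $\hT=2\psi$ as the perturbation of the auxiliary metric. It is related to that of the space-time metric by
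\begin{equation}
h=\hT+2(\hat Gj)_1 .
\label{hrelation}
\end{equation}

\section{Ricci-type theories}

The only part of a rank-two tensor with spin larger than one is a $2^+$, and a two-form has none. In a Ricci-type theory $\hat C$ is therefore the only non-zero block in (\ref{hessian}), and the homothetic tensor does not contribute to it.

The equation for $U$ now imposes $S=0$. The fields $\zeta$ and $\chi$ appear in $\frac12(\zeta^2-\chi^2)$ and otherwise only through their sum, so the difference of their equations gives $\zeta+\chi=0$. Hence $x_4=0$, and the remaining equations of this sector fix $\zeta$ and $U$ algebraically. Only three entries of $\hat G$ are left,
\begin{equation}
\ell\equiv G_{33},\qquad \vartheta\equiv G_{13},\qquad \nu\equiv G_{11}.
\end{equation}
Setting $\xi=\ell x_3+\vartheta\sigma$, the equation for $w$ is $w=k(\psi-\xi)$, and those for $y$ and $\psi$ become
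\begin{equation}
\psi'=y-\Hc\xi,\qquad y'+2\Hc y+k^2(\psi-\xi)=\sigma,\qquad \xi=\frac{\ell(\Hc y+k^2\psi)+\vartheta\sigma}{1+\ell k^2}.
\label{system}
\end{equation}
The relation (\ref{hrelation}) reduces to
\begin{equation}
h=\hT+2\nu\sigma+2\vartheta\,\frac{\Hc y+k^2\psi-k^2\vartheta\sigma}{1+\ell k^2}.
\label{hRicci}
\end{equation}

Consider first the case $\sigma=0$. If $\ell=0$, the system (\ref{system}) is the wave equation of $\gt_{\mu\nu}$. If $\ell\neq0$ on a compact time interval, it reads
\begin{equation}
\psi'=y-\ell\Hc\,\frac{\Hc y+k^2\psi}{1+\ell k^2},\qquad y'+2\Hc y+\frac{k^2(\psi-\ell\Hc y)}{1+\ell k^2}=0 .
\end{equation}
All these coefficients, and those of (\ref{hRicci}), have finite limits as $k\to\infty$. The solutions with fixed initial data therefore converge in that limit. Solutions of the wave equation of a Lorentzian FLRW metric oscillate instead with a frequency proportional to $k$, so no such metric describes the propagation.

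We have thus shown that \emph{a Ricci-type theory has exactly one tensor mode per polarisation whenever $1+\ell k^2\neq0$. In the absence of anisotropic stress, this mode obeys an Einstein-like equation if and only if $\ell=0$, and $h=\hT$ if and only if $\vartheta=0$.} When the time dependence of the background can be neglected, the dispersion relation is
\begin{equation}
\omega^2=\frac{k^2}{1+\ell k^2}.
\end{equation}
For $\ell>0$ the frequency saturates and short waves do not propagate. For $\ell<0$ the modes with $k^2>-1/\ell$ grow, at a rate that is unbounded as $k^2$ approaches $-1/\ell$.

It remains to express $\ell$ and $\vartheta$ in terms of $F$. From (\ref{dictionary}) and (\ref{evenparts}), the perturbations of the Ricci and co-Ricci tensors are
\begin{equation}
a^2\delta R_{ij}=\frac{f_3}{f_1}\,v_1\cdot x,\qquad a^2\delta\check R_{ij}=\frac{f_3}{f_2}\,v_2\cdot x,\qquad
v_1=(1,1,\delta_1,\delta_1),\quad v_2=(1,-1,\delta_2,-\delta_2),
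\end{equation}
where $\delta_I=f_I/f_3-1$ for $I=1,2$. Let us write
\begin{equation}
F''(\delta R,\delta R)=F_{11}\,\delta R_{ij}\delta R_{ij}+2F_{12}\,\delta R_{ij}\delta\check R_{ij}+F_{22}\,\delta\check R_{ij}\delta\check R_{ij}.
\end{equation}
Then $\hat C=\sum m_{IJ}v_Iv_J^T$ with $m_{IJ}=f_3F_{IJ}/(a^2f_If_J)$. Substituting in (\ref{G}) gives $\hat G=\sum\mu_{IJ}v_Iv_J^T$, where $\hat\mu=(1+\hat m\hat\tau)^{-1}\hat m$ and $\tau_{IJ}=v_I\cdot\hat\Sigma v_J$. Explicitly,
\begin{equation}
\tau_{II}=2\Hc'+4\Hc^2(1+2\delta_I),\qquad \tau_{12}=-2\Hc^2(1+\delta_1+\delta_2),
\end{equation}
and therefore
\begin{equation}
\ell=\sum_{I,J}\mu_{IJ}\delta_I\delta_J,\qquad \vartheta=\sum_{I,J}\mu_{IJ}\delta_J,\qquad \nu=\sum_{I,J}\mu_{IJ}.
\label{ell}
\end{equation}
By (\ref{friedmann}) and (\ref{algebraic}), $a^2\ell$, $a^2\vartheta$ and $a^2\nu$ are functions of $\rho$ and $p$ alone.

To evaluate the $\delta_I$, denote by $F_0$ and $F_s$ the derivatives of $F$ with respect to $R^0{}_0$ and to one diagonal spatial component $R^1{}_1$, and by $\check F_0$ and $\check F_s$ those for the co-Ricci tensor. Comparison with (\ref{PR}) gives $f_1=2(F_s+\check F_0)$, $f_2=2(F_0+\check F_s)$ and $f_3=2(F_s+\check F_s)$, so that
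\begin{equation}
\delta_1=\frac{2(\check F_0-\check F_s)}{f_3},\qquad \delta_2=\frac{2(F_0-F_s)}{f_3}.
\end{equation}
If $F$ does not contain the co-Ricci tensor, then $\delta_1=0$ and only $\mu_{11}$ survives. Thus $\ell=\vartheta=0$, and
\begin{equation}
\hT''+2\Hc\hT'+k^2\hT=\frac{2a^2}{f_3}\Pi,\qquad h=\hT+\frac{2\nu a^2}{f_3}\Pi .
\end{equation}
This is the result of \cite{BHO}, obtained here without setting the torsion to zero. By the same argument it holds for any $F$ that does not contain the Ricci tensor.

Both properties can fail when the two tensors appear together. Take for instance $F=\frac12R+\lambda R_{(ab)}\check R^{(ab)}$. To leading order in $\lambda\rho$ and $\lambda p$ we have $R^0{}_0-R^1{}_1=-(\rho+p)$, so $\delta_1=\delta_2=-2\lambda(\rho+p)$, and $\mu_{12}=\lambda/a^2$. Hence
\begin{equation}
a^2\ell=8\lambda^3(\rho+p)^2+\dots,\qquad a^2\vartheta=-4\lambda^2(\rho+p)+\dots
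\end{equation}
The effect vanishes on maximally symmetric backgrounds, so it is not visible in the flat-space spectrum.

\section{Additional tensor modes}

We now return to the general Lagrangian (\ref{master}), with $\sigma=0$. Let $q=(w,\zeta,\chi)$ and $v=(0,1,-1)$, so that $\bm E\equiv(E,E_3)=q'+\kappa Uv$. Let $\mathsf A=\hat A\oplus\alpha$, and let $\mathsf B$ be $\hat B$ with a third row of zeros. Then
\begin{equation}
\frac{\Lc}{\at^2}=y\psi'-US+\tfrac12\bm E\cdot\mathsf A\bm E+\bm E\cdot\mathsf BM-\mathcal V(\psi,y,q,S),
\end{equation}
where $-\mathcal V$ collects the remaining terms of (\ref{master}), none of which contains a time derivative or $U$. We define
\begin{equation}
\beta\equiv B_{12}-B_{21},
\end{equation}
and work on a compact time interval on which the ranks of $\hat A$ and $\alpha$ are constant and $\Hc\beta$ vanishes either everywhere or nowhere.

Introducing momenta $\pi$ for $q$, an equivalent Lagrangian is
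\begin{equation}
\frac{\Lc}{\at^2}=y\psi'+\pi\cdot q'+U(\kappa\,v\cdot\pi-S)-H-\sum_a\lambda_a\Phi_a,\qquad
H=\mathcal V+\tfrac12\bm\Phi\cdot\mathsf A^+\bm\Phi,\qquad \bm\Phi=\pi-\mathsf BM .
\end{equation}
Here $\mathsf A^+$ is the pseudo-inverse, the $\lambda_a$ are multipliers, and $\Phi_a=n_a\cdot\bm\Phi$ for an orthonormal basis $n_a$ of $\ker\mathsf A$. We choose each $n_a$ either in the $(w,\zeta)$ plane or along $\chi$. The equation for $U$ gives $S=\kappa\,v\cdot\pi$ and the equation for $S$ determines $U$, so both can be eliminated. We are left with the four canonical pairs $(\psi,\at^2y)$ and $(q,\at^2\pi)$, the Hamiltonian $\at^2H$, and $3-{\rm rank}\,\mathsf A$ primary constraints $\Phi_a=0$. There are therefore at most four modes, and we can count them with Dirac's algorithm \cite{HT}.

In these variables $M_1=\Hc w-k(y+\Hc\psi)$ and $M_2=\Hc\zeta+\kappa^2v\cdot\pi$, so that $\{M_1,M_2\}=0$ and $\{\pi_i,M_j\}=-\Hc\delta_{ij}/\at^2$. It follows that the only non-zero bracket among the components of $\bm\Phi$ is
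\begin{equation}
\{\bm\Phi_w,\bm\Phi_\zeta\}=-\frac{\Hc\beta}{\at^2}.
\end{equation}
If $\hat A=0$ and $\Hc\beta\neq0$, these two components are primary constraints and form a second-class pair, which removes one mode. Every other primary constraint, in this or any other case, commutes with all the primary constraints. Its conservation in time therefore gives a secondary constraint,
\begin{equation}
\Theta_a\equiv\{\Phi_a,\at^2H\}+\partial_\eta\Phi_a=0 .
\end{equation}
For these commuting constraints we define the matrix $\Delta_{ab}=\at^2\{\Theta_a,\Phi_b\}$. If it is invertible, the conservation of the $\Theta_a$ fixes the remaining multipliers. All the constraints are then second class, and each pair $(\Phi_a,\Theta_a)$ removes one mode. Thus, \emph{whenever $\det\Delta\neq0$, the number of tensor modes per polarisation is}
\begin{equation}
\mathcal N=1+{\rm rank}\,\alpha+\mathcal N_-,\qquad
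\mathcal N_-=\begin{cases}{\rm rank}\,\hat A&\text{if }\hat A\neq0,\\ 1&\text{if }\hat A=0\text{ and }\Hc\beta\neq0,\\ 0&\text{if }\hat A=0\text{ and }\Hc\beta=0.\end{cases}
\label{count}
\end{equation}
In particular, the graviton is the only mode if and only if $\hat A=0$, $\alpha=0$ and $\Hc\beta=0$. The first two conditions say that the Hessian of $F$ vanishes when both of its arguments lie in the parts of $R^i{}_{j0k}$ with spin 2 or 3.

Let us check that $\det\Delta\neq0$ when the higher-curvature terms are weak. By this we mean that we keep $\at(\eta)$ and $k$ fixed, multiply all the coefficients in (\ref{hessian}) by $\epsilon$, and take $\epsilon$ small. These coefficients have dimensions of length squared, so this is the regime in which the lengths that they define are short compared with the wavelength and the Hubble radius. We then have $\Phi_a=n_a\cdot\pi+\Od(\epsilon)$ and
\begin{equation}
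\mathcal V=\tfrac12y^2+\tfrac12k^2\psi^2-\tfrac12(w-k\psi)^2-\tfrac12\zeta^2+\tfrac12\chi^2-\tfrac12\kappa^2(v\cdot\pi)^2+\Od(\epsilon).
\label{V}
\end{equation}
Although $\mathsf A^+=\Od(\epsilon^{-1})$, it enters $\Delta$ multiplied by two brackets $\{\Phi_a,\bm\Phi\}=\Od(\epsilon)$. The term $\partial_\eta\Phi_a$ is linear in $\pi$ up to $\Od(\epsilon)$, so its bracket with $\Phi_b$ is also $\Od(\epsilon)$. Hence
\begin{equation}
\Delta_{ab}=n_a\cdot{\rm diag}(1,1,-1)\,n_b+\Od(\epsilon),
\end{equation}
which is invertible for our choice of basis. Moreover, $\det\Delta$ is a polynomial in $k$. Once it is non-zero at $k=0$, Eq.~(\ref{count}) holds at each time for all but finitely many wavenumbers, however large.

The signs in (\ref{V}) come from the Einstein-Hilbert term in (\ref{expansion}), so they cannot be changed by the choice of $F$. The negative terms in $w$ and $\zeta$ are harmless in GR, where these fields are auxiliary, but not when the fields propagate. To see this, set $\psi=y=0$ and $\bm\Phi=0$, which gives $\pi=\Od(\epsilon)q$, and set $\chi=0$ if $\alpha\neq0$. On this subspace $\Theta_a=n_a\cdot{\rm diag}(1,1,-1)\,q+\Od(\epsilon)q$, so the secondary constraints make the corresponding components of $q$ of order $\epsilon$. At least $\mathcal N_-$ components of $(w,\zeta)$ remain free, and along them
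\begin{equation}
H=-\tfrac12(w^2+\zeta^2)\,[1+\Od(\epsilon)] .
\end{equation}
At any fixed $k$ and for small $\epsilon$, the Hamiltonian thus has at least $\mathcal N_-$ negative directions on the constraint surface.

The sign of a time-dependent Hamiltonian is only meaningful for motions that are fast compared with the background. We can verify that this is the case, and identify the modes, at $k=0$. There $S=0$ and the different spins decouple exactly:
\begin{equation}
\frac{\Lc}{\at^2}=\Big[y\psi'-\tfrac12(1-\ell\Hc^2)y^2\Big]+\tfrac12\big(\alpha\chi'^2-\chi^2\big)
+\tfrac12\Big[z'\cdot\hat Az'+2\Hc\,z'\cdot\hat Bz+z\cdot(1+\Hc^2\hat D)z\Big],
\label{homogeneous}
\end{equation}
with $z=(w,\zeta)$ and $\ell=G_{33}$. The first term is the graviton. It always admits the solution $\psi={\rm const}$, and it is the only $2^+$ mode. The second term is a spin-3 mode, present when $\alpha\neq0$. The last term contains the $\mathcal N_-$ modes of type $2^-$.

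If $\hat A$ is invertible, its two eigenvalues $A_*$ are of order $\epsilon$. In the time variable $\eta/\sqrt\epsilon$ the equation for $z$ tends to $\hat Az''=z$, with corrections of order $\sqrt\epsilon$. If $\hat A$ has rank one or zero, we split $z$ into a component $z_2$ along a null direction of $\hat A$ and an orthogonal component $z_1$. After integrating by parts, $z_2$ appears without derivatives. Its square has coefficient $\frac12+\Od(\epsilon)$, and its couplings to $z_1$ and $z_1'$ are $\Od(\epsilon)$. For $\hat A=0$ the coupling to $z_1'$ is $\pm\Hc\beta\,z_2z_1'$. Eliminating $z_2$ gives
\begin{equation}
\frac{\Lc_-}{\at^2}\simeq\tfrac12A_*z_1'^2+\tfrac12[1+\Od(\epsilon)]\,z_1^2,\qquad
A_*=\begin{cases}{\rm tr}\,\hat A+\Od(\epsilon^2)&\text{if rank}\,\hat A=1,\\ -\Hc^2\beta^2\,[1+\Od(\epsilon)]&\text{if }\hat A=0.\end{cases}
\end{equation}
In all cases each $2^-$ mode has, at leading order, the Lagrangian $\frac12\at^2(A_*z'^2+z^2)$ and the frequency $\omega^2=-1/A_*$, which is large compared with $\Hc^2$ in absolute value. For $A_*>0$ the mode grows exponentially. For $A_*<0$ it oscillates with negative energy.

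We conclude that, \emph{when the higher-curvature terms are weak, every spin-2 mode other than the graviton has odd parity and is a ghost or a tachyon}. Avoiding such modes requires $\hat A=0$ and $\Hc\beta=0$. The only additional tensor mode that this argument allows is the one of spin 3, with $\alpha>0$. For quadratic Lagrangians in flat space, the condition on $\hat A$ can be read from the spectra of \cite{SvN,PS} by removing the terms quadratic in torsion and non-metricity. The condition on $\Hc\beta$ has no flat-space counterpart.

Both mechanisms occur in simple theories. For $F=\frac12R+\lambda R_{abcd}R^{abcd}$, Eqs.~(\ref{dictionary}) and (\ref{dR2}) give $a^4\delta R^i{}_{j0k}\delta R^i{}_{j0k}=c^2(2E\cdot E+E_3^2)$. Hence $\alpha=-4\lambda c^2/(a^2f_3)$ and $\hat A$ is $2\alpha$ times the identity, so the bound $\mathcal N=4$ is attained. As a second example take
\begin{equation}
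F=\tfrac12R+\lambda_1R_{(ab)}R^{(ab)}+\lambda_2\,\epsilon_{abcd}\epsilon^{efgh}R^{ab}{}_{ef}R^{cd}{}_{gh},
\end{equation}
whose last term is the Gauss-Bonnet invariant. In the parity-odd sector this term pairs $R^{[ij]}{}_{0k}$, with amplitude $w'$, with $R^0{}_{lmn}+R^l{}_{0mn}$. By (\ref{dictionary}) and (\ref{dR1}), the latter contains $M_2$ with a coefficient proportional to $u^{-1}-u$. Thus $\hat A=0$, $\alpha=0$ and $\beta\propto\lambda_2(f_2-f_1)$. The Gauss-Bonnet term contributes equally to $f_1$ and $f_2$, while the Ricci term gives $f_2-f_1=-4\lambda_1(\rho+p)$ at leading order. Each correction on its own therefore leaves a single tensor mode at low curvature. Together they produce a ghost in an expanding universe with $\rho+p\neq0$.

\section{Conclusions}

We have extended the analysis of tensor perturbations in \cite{BHO} from Lagrangians built from the Ricci tensor to all parity-even functions of the metric and the Riemann tensor, with no restriction on the connection. The background can still be solved algebraically in terms of an auxiliary metric, provided that the frame in which the connection is expressed is also rescaled. The tensor sector is then described by the Lagrangian (\ref{master}), whose coefficients are fixed by the energy density, the pressure and the scale factor.

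For Ricci-type theories there is a single mode, governed by (\ref{system}). The Einstein-like equation and the equality of the two metric perturbations are independent conditions, $\ell=0$ and $\vartheta=0$, and both can fail when the Ricci and co-Ricci tensors are mixed. For a general Lagrangian the number of modes is given by (\ref{count}). When the higher-curvature terms are weak, the absence of ghosts and tachyons of spin 2 requires $\hat A=0$ and $\Hc\beta=0$. These are algebraic conditions on the second derivatives of $F$, and they can be tested on any proposed model once its background is known.

We have not classified the tuned cases in which $\det(1+\hat C\hat\Sigma)$ or $\det\Delta$ vanishes. Our conditions also concern helicity 2 only, and a theory that satisfies them may still be unstable in other sectors \cite{BD,AR}. The expansion (\ref{expansion}) holds for all helicities and could be used to study those sectors in the same generality. Parity-violating Lagrangians would require a further idea, since $\bar P$ then has six components and cannot in general be brought to the Einstein-Hilbert form.

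\end{document}
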